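\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title{Random coverage from within: general densities, corners and growing multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
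\maketitle

\begin{abstract}
Let $X_1,X_2,\ldots$ be independent random points with a continuous, strictly positive density on a compact set $A\subset\R^d$. Let $R_{n,k}$ be the least radius at which the balls around $X_1,\ldots,X_n$ cover $A$ at least $k$ times. Its limiting distribution was known for uniform samples and fixed $k$, when $A$ has $C^2$ boundary or is a polytope of dimension at most $3$. We determine it for every density as above, for every $C^1$ domain with convex corners, and whenever $k/\log n$ has a finite limit. In particular we obtain explicit limits for convex polytopes in all dimensions.

Under smoothness of order $\alpha$ we also allow $k=O(n^\gamma)$ for any $\gamma<2\alpha/(d+2\alpha)$, and we show that this exponent is best possible. For uniform samples in a $C^\infty$ domain it equals $6/(d+6)$. A polytope in $\R^4$ shows that convexity of the corners cannot be dropped, and disproves a conjecture about the strong law for $R_{n,k}$.
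\end{abstract}

\section{Introduction}

Place $n$ independent random points in a compact region $A\subset\R^d$, and put a ball of radius $r$ around each. How large must $r$ be for every location in $A$ to lie in at least $k$ balls? The least such radius is the \emph{$k$-coverage threshold} $R_{n,k}$. For $k=1$ it is the Hausdorff distance between the sample and $A$. This paper is about its limiting distribution.

Hall \cite{Hall} and Janson \cite{Janson} solved the version of the problem in which the boundary plays no part. Penrose \cite[Theorems 3.1--3.3]{Pen} found the limit for coverage of $A$ itself, under three restrictions: the density is uniform, $k$ is fixed, and $A$ either has $C^2$ boundary or is a polytope of dimension $2$ or $3$. The strong laws in the same paper are much more general. They allow non-uniform densities, growing $k$, and convex polytopes in any dimension.

The weak limit has since been extended to manifolds with boundary by Penrose and Yang \cite{PYm}, and to random radii by Penrose and Higgs \cite{PH}. In the absence of boundary effects there is a rate of convergence \cite{PYr}, and a Poisson limit for the last vacant regions \cite{RB}. All of these concern uniform samples and fixed $k$. For non-uniform samples, for growing $k$, and for polytopes with $d\geq4$, the results on $R_{n,k}$ that we know of are of first order \cite{Pen,PYm,Pen26,RS}. (For the connectivity threshold, weak limits for non-uniform samples are given in \cite{PYc}.)

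We shall remove all three restrictions at once. Theorem \ref{thmain} gives a deterministic function $\Lambda_n$, a sum of integrals over the interior, the boundary and the lower-dimensional faces of $A$, such that $\Lambda_n(R_{n,k})$ is asymptotically standard exponential. From this we derive Gumbel limits for arbitrary continuous densities, explicit limits for all convex polytopes, and an explicit limit for large $k$. We also show where the theorem stops: it fails for larger powers of $n$, and its formula for polytopes fails without convexity.

The proof in \cite{Pen} flattens the boundary and applies the Hall--Janson theorem in a lower dimension. We argue differently, by the double sum method of Pickands \cite{Pick,Pit} and the Chen--Stein method \cite{AGG}, in the spirit of Aldous's clumping heuristic \cite{Ald}. The replacement of balls by half-spaces near a hole goes back to \cite{Hall,Janson}. Changes of measure and Pickands-type constants for Poisson counts in a moving window appear in the study of scan statistics; see Chan \cite{Chan}. Our way of assigning locations to faces is adapted from the proof of the strong law in \cite{Pen}.

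We do not treat manifolds, random radii or rates of convergence. Nor do we treat reflex corners, which \cite{Pen} allows for uniform samples when $d\leq3$.

\section{Definitions and notation}

Throughout, $d\geq2$. We write $o$ for the origin, $B(x,r)$ for a closed Euclidean ball, $\bS$ for the unit sphere (with surface measure $du$), and $\theta_j$ for the volume of the unit ball in $\R^j$. We write $\sigma_j$ for $j$-dimensional Hausdorff measure, and $|G|$ for the measure of a set $G$ in its own dimension. We put $\dist(x,\varnothing):=\infty$. For a convex polyhedral cone $K$ with non-empty interior, set
\[
\lin K:=K\cap(-K),\qquad K':=K\cap(\lin K)^\perp,\qquad K'_M:=K'\cap B(o,M),
\]
\[
\rho_K:=|K\cap B(o,1)|,\qquad \bb_K:=\int_{\bS\cap K}u\,du .
\]

We work with the following objects.
\begin{itemize}
\item A compact \emph{$C^1$ domain with convex corners} $A$. This means that each point of $A$ has an open neighbourhood $U$ and a $C^1$ diffeomorphism $\Psi$ of $U$ (a \emph{chart}) such that $\Psi(A\cap U)=K\cap\Psi(U)$ for some cone $K$ as above. Examples are domains with $C^1$ boundary, convex polytopes, and products of these.
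\item A probability measure $\mu$ on $A$ whose density $f$ is continuous and strictly positive on $A$. We put $f_0:=\min_Af$.
\item Independent points $X_1,X_2,\ldots$ with law $\mu$, and an independent unit rate Poisson counting process $(Z_t)_{t\geq0}$.
\item Positive integers $k=k(n)$ with $k(n)/\log n\to\beta\in[0,\infty]$.
\end{itemize}
Define
\[
R_{n,k}:=\inf\{r:\ B(x,r)\text{ contains at least $k$ of }X_1,\ldots,X_n\text{ for all }x\in A\},
\]
and $R'_{t,k}:=R_{Z_t,k}$, with $\inf\varnothing:=\infty$.

Let $K_x$ be the tangent cone of $A$ at $x$, and $\rho(x):=\rho_{K_x}$. The \emph{stratum} $A_j:=\{x\in A:\dim\lin K_x=j\}$ is a $j$-dimensional $C^1$ submanifold, possibly empty. Thus $A_d$ is the interior and $A_0$ is the finite set of vertices. The sets $A_{<j}:=\bigcup_{i<j}A_i$ are closed. Put
\[
A_j^{(r)}:=\{x\in A_j:\dist(x,A_{<j})>r\}.
\]

We fix a finite atlas in which the charts and their inverses have bounded, uniformly continuous derivatives, and in which every ball of some fixed radius centred in $A$ lies in one chart. Let $\omega$ be a common modulus of continuity for $f$ and the derivatives of the charts. We say that $(A,f)$ has
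\begin{itemize}
\item \emph{order $\alpha\in(0,1]$} if one can take $\omega(s)=O(s^\alpha)$;
\item \emph{order $2$} if $A$ has $C^\infty$ boundary and $f$ is $C^\infty$ on $A$;
\item \emph{order $3$} if $A$ has $C^\infty$ boundary and $f$ is constant.
\end{itemize}

As in \cite{Pen}, let $H(p):=1-p+p\log p$, with $H(0):=1$. Let $\hat H_\beta(x)$ be the solution $y\geq\beta$ of $yH(\beta/y)=x$, so that $\hat H_0(x)=x$ and $\hat H_\beta(0)=\beta$. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$.

\section{Convergence in distribution}\label{secweak}

We first define the constants in our limit theorem. Let $K$ be a cone with $j:=\dim\lin K\geq1$. Take a Poisson process of pairs $(u,s)$ in $(\bS\cap K)\times[-a,a]$ with intensity $du\,ds$. Let $\xi(z)$ be the number of the half-spaces $\{\ip u\cdot\geq s\}$ that contain $z$. For $p\in[0,1)$ and compact $G\subset B(o,a)$, set
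\[
\Theta_{K,p}(G):=\E\big[p^{\min_G\xi}\big]\big/\E\big[p^{\xi(o)}\big]\qquad(0^0:=1).
\]
This does not depend on $a$. With $[0,M]^j$ denoting a cube in $\lin K$, define
\begin{equation}\label{hdef}
h_K(p):=\lim_{M\to\infty}M^{-j}\,\Theta_{K,p}([0,M]^j+K'_M).
\end{equation}
By Lemma \ref{lemconst} the limit exists in $(0,\infty)$.

Next let $W$ be L\'evy's Brownian motion on $\R^j$, that is, the centred Gaussian field with $W(o)=0$ and $\E(W(z)-W(z'))^2=|z-z'|$. Set
\[
\Theta^*(G):=\E\exp\max_{z\in G}\big(\sqrt2\,W(z)-|z|\big).
\]
It is classical that $\Theta^*$ is translation invariant, and that the \emph{Pickands constant} $\cH_j:=\lim_{M\to\infty}M^{-j}\Theta^*([0,M]^j)$ exists in $(0,\infty)$, with $\cH_1=1$; see \cite{Pit}.

Given $t$, $r$ and $k$, put
\[
m(x):=t\mu(B(x,r)),\qquad q(x):=\Pr[Z_{m(x)}<k].
\]
For $x\in A_j$ with $j\geq1$, set $w(x):=0$ if $m(x)\leq k$, and otherwise
\[
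w(x):=\begin{cases}
h_{K_x}\big(k/m(x)\big)\,\big(tf(x)r^{d-1}\big)^j&\text{if }\beta<\infty,\\[3pt]
\cH_j\Big(\theta_{d-1}\theta_d^{-1}\rho(x)\,tf(x)r^{d-1}\big(1-k/m(x)\big)^2\Big)^j&\text{if }\beta=\infty.
\end{cases}
\]
Finally define
\begin{equation}\label{Lamdef}
\Lambda_t(r):=-\sum_{v\in A_0}\log(1-q(v))+\sum_{j=1}^d\int_{A_j^{(r)}}w\,q\,d\sigma_j ,
\end{equation}
and $\Lambda_t(\infty):=0$.

\begin{theo}\label{thmain}
Suppose that either $\beta<\infty$, or $(A,f)$ has order $\alpha$ and $k(n)=O(n^\gamma)$ for some $\gamma<2\alpha/(d+2\alpha)$. Then
\[
\lim_{n\to\infty}\Pr[\Lambda_n(R_{n,k(n)})>x]=e^{-x},\qquad x\geq0.
\]
Moreover, if $\Pr[R_{n,k(n)}\leq r_n]$ is bounded away from $0$ and $1$, then it equals $\exp(-\Lambda_n(r_n))+o(1)$. Both statements also hold for $R'_{n,k(n)}$.
\end{theo}

The remaining theorems of this section turn this into limits with a more familiar normalisation. They too hold for Poisson samples. For the first, let $\beta<\infty$, and for each non-empty stratum put
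\[
a_j:=\inf_{A_j}f\rho,\qquad \tau_j:=\hat H_\beta(j/d)/a_j .
\]
Let $\tau:=\max_j\tau_j$ and $J:=\{j:\tau_j=\tau\}$.

\begin{theo}\label{thgumbel}
Suppose $\beta<\infty$ and $0\notin J$ (the latter is automatic if $\beta=0$ or $A_0=\varnothing$). Let $r_n$ be a median of $R_{n,k(n)}$. There are numbers $c_{j,n}\geq0$ with $\sum_{j\in J}c_{j,n}=\log2$ such that, for all $x\in\R$,
\[
\Pr\big[n(R_{n,k(n)}^d-r_n^d)\leq x\big]=\exp\Big(-\sum_{j\in J}c_{j,n}e^{-(a_j-\beta/\tau)x}\Big)+o(1).
\]
\end{theo}

For example, let $A$ have $C^1$ boundary, let $k$ be fixed, and put $f_1:=\min_{\partial A}f$. Then $n(R_{n,k}^d-r_n^d)$ has a Gumbel limit with scale $1/(\theta_df_0)$ if $f_1>(2-2/d)f_0$, and with scale $2/(\theta_df_1)$ if $f_1<(2-2/d)f_0$. Nothing is assumed about how $f$ behaves near its minimum.

For uniform samples the centring can be made explicit. If $A$ is a convex polytope, let $\mathcal F$ be the set of its faces of positive dimension, including $A$ itself. If $A$ has $C^1$ boundary, let $\mathcal F:=\{\partial A,A\}$. For $\varphi\in\mathcal F$ let $j_\varphi$ be its dimension. Let $\rho_\varphi$ and $h_\varphi$ be the values of $\rho_K$ and $h_K(0)$ for the tangent cone $K$ at a relatively interior point of $\varphi$.

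\begin{theo}\label{thpoly}
Suppose $f\equiv f_0$ and $k$ is fixed. Suppose that $A$ is a convex polytope, or that it has $C^1$ boundary with $\omega(s)\log s\to0$ as $s\downarrow0$. Let $\tau:=\max_{\varphi\in\mathcal F}j_\varphi/(d\rho_\varphi)$, and let $j_*$ be the least dimension of a maximiser. Let $\mathcal F^*$ be the set of all maximisers if $k=1$, and of those of dimension $j_*$ if $k\geq2$. Then for $x\in\R$,
\begin{multline*}
\lim_{n\to\infty}\Pr\Big[\frac{nf_0R_{n,k}^d}{\tau}-\log(nf_0)-\Big(d-1+\frac{d(k-1)}{j_*}\Big)\log\log n\leq x\Big]\\
=\exp\Big(-\sum_{\varphi\in\mathcal F^*}\frac{h_\varphi|\varphi|}{(k-1)!}\,\tau^{j_\varphi(1-1/d)}\Big(\frac{j_\varphi}d\Big)^{k-1}e^{-j_\varphi x/d}\Big).
\end{multline*}
\end{theo}

The constants $h_\varphi$ are given by the next result. For a face $F$ of $K$ (we include $K$ and $\lin K$), let $i=i(F)$ be its dimension and $N_F$ its outer normal cone. Let $\det_F(u_1,\ldots,u_i)$ be the determinant of the projections of $u_1,\ldots,u_i$ onto the span of $F$. Write $\pos$ for positive hull.

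\begin{prop}\label{propconst}
Let $j:=\dim\lin K\geq1$. For almost every $\be\in\R^d$,
\begin{multline*}
h_K(0)=\sum_F\frac1{i!}\int_{F\cap K'}e^{-\ip{\bb_K}z}\sigma_{i-j}(dz)\\
\times\int_{(\bS\cap K)^i}|{\det}_F(u_1,\ldots,u_i)|\,\1\{\be\in\pos(u_1,\ldots,u_i)+N_F\}\,du_1\cdots du_i .
\end{multline*}
If $K$ is \emph{non-obtuse}, meaning that $\ip uv\geq0$ for all $u,v\in K'$, then
\begin{equation}\label{nonobtuse}
h_K(0)=\theta_j\Big(\frac{\theta_{d-1}\rho_K}{2\theta_d}\Big)^j .
\end{equation}
\end{prop}

With \eqref{nonobtuse}, Theorem \ref{thpoly} recovers \cite[Theorem 3.1]{Pen} under a weaker smoothness condition, as well as the convex cases of \cite[Theorems 3.2 and 3.3]{Pen}. When $d\leq3$, the faces in $\mathcal F^*$ always have non-obtuse cones. This is no longer so when $d\geq4$. For the regular cross-polytope in $\R^4$, the edges, the $2$-faces and the facets all attain $\tau$, and the first two have obtuse cones. A hole can then lie close to a face without touching it, and the general formula is needed.

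For the cube, $\rho_\varphi=2^{j_\varphi-d}\theta_d$, so the maximisers are the edges and the $2$-faces. This gives the following.

\begin{coro}
For the uniform distribution on $[0,1]^d$, with $\tau:=2^{d-1}/(d\theta_d)$,
\begin{multline*}
\lim_{n\to\infty}\Pr\big[nR_{n,1}^d/\tau-\log n-(d-1)\log\log n\leq x\big]\\
=\exp\Big(-d\theta_{d-1}\tau^{1-1/d}e^{-x/d}-\binom d2\frac{\pi\theta_{d-1}^2}{2^d}\,\tau^{2-2/d}e^{-2x/d}\Big).
\end{multline*}
\end{coro}

Our last result in this section is for large $k$.

\begin{theo}\label{thlarge}
Suppose $f\equiv f_0$, and $A$ has $C^1$ boundary with $\omega(s)=O(s^\alpha)$, where $0<\alpha\leq1$. Suppose $\beta=\infty$ and $k=O(n^\gamma)$ with $\gamma<2\alpha/(d+2\alpha)$. Put $Y_n:=nf_0\theta_dR_{n,k}^d/2$ and $s_n:=(1-1/d)\log(nf_0\theta_d/(2k))$. Then for $x\in\R$,
\begin{multline*}
\lim_{n\to\infty}\Pr\big[Y_nH(k/Y_n)-s_n-(d-\tfrac32)\log s_n\leq x\big]\\
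=\exp\Big(-\frac{\cH_{d-1}}{2\sqrt\pi}\Big(\frac{2\theta_{d-1}}{\theta_d}\Big)^{d-1}|\partial A|\,e^{-x}\Big).
\end{multline*}
\end{theo}

\section{Sharpness of the hypotheses}\label{secsharp}

The strong laws in \cite{Pen} hold for all $k=o(n)$, and one might hope that Theorem \ref{thmain} does too. It does not, and its exponent is optimal for each $\alpha$.

\begin{prop}\label{propsharp}
For $\alpha\in(0,1]\cup\{2\}$, let $A=B(o,1)$ and let $f(x)$ be proportional to $1+2|x|^\alpha$. For $\alpha=3$, let $\mu$ be uniform on a $C^\infty$ domain whose mean curvature has a unique maximiser, which is non-degenerate. If $k=\lfloor n^\gamma\rfloor$ with $2\alpha/(d+2\alpha)<\gamma<1$, then $\Lambda_n(R_{n,k})\to0$ in probability.
\end{prop}

We do not determine the limit law at or beyond the critical exponent.

For uniform samples in a convex polytope, \cite[Theorem 4.2]{Pen} says that
\begin{equation}\label{slln}
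nf_0R_{n,1}^d/\log n\to\max_{\varphi\in\mathcal F}j_\varphi/(d\rho_\varphi)\quad\text{almost surely.}
\end{equation}
In the arXiv version of that paper it is conjectured, just before the theorem, that convexity is unnecessary when $d\geq4$. The next result shows that it cannot be dropped, either there or in Theorem \ref{thpoly}.

\begin{prop}\label{propnonconvex}
There is a non-convex polytope in $\R^4$ for which, almost surely, the lower limit of the left side of \eqref{slln} strictly exceeds the right side.
\end{prop}

\section{Strategy of proofs}

We work with a Poisson sample. Let $N(x)$ be the number of its points in $B(x,r)$, and let
\[
V:=\{x\in A:N(x)<k\}
\]
be the vacant set. Then $R'_{t,k}\leq r$ if and only if $V=\varnothing$. We call a set \emph{hit} if it meets $V$. Since $V$ is open in $A$, a subset of $A$ is hit if and only if its closure is.

At the radii that matter, $V$ consists of a few clumps of diameter about $r/\log t$, whatever the size of $k$. Moving from a stratum into $A$ increases $m$ quickly, whereas moving along the stratum hardly changes it. We therefore cover each stratum by cells that are $M$ times wider than a clump. We shall show that:
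\begin{itemize}
\item the probability that a cell is hit is close to the integral of $wq$ over it;
\item two nearby cells are rarely both hit;
\item the region outside the cells matters only through the vertices.
\end{itemize}
Poisson approximation then gives Theorem \ref{thmain}. In the first step, the field $N$ looks locally like a count of random half-spaces if $\beta<\infty$, and like L\'evy's Brownian motion if $\beta=\infty$.

We use three standard tools.

\begin{lemm}[Poisson tails]\label{lemtail}
Let $m>k\geq1$, $p:=k/m$ and $q:=\Pr[Z_m<k]$. Then $(1-p)^2/2\leq H(p)\leq(1-p)^2$, and
\begin{gather}
q=pe^{-mH(p)}\sum_{i=0}^{k-1}p^i\,\Pr[Z_k=k-1-i],\label{qexact}\\
c\,pe^{-mH(p)}\min\Big(1,\frac1{(1-p)\sqrt k}\Big)\leq q\leq e^{-mH(p)},\label{qbounds}\\
1-p\leq-\partial_m\log q=\Pr[Z_m=k-1]/q\leq C\max(1-p,k^{-1/2}).\label{qderiv}
\end{gather}
Also $-\partial_m\log q=1-p+o(1)$ if $m\to\infty$ with $p$ bounded away from $1$.
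\end{lemm}

\begin{proof}
The bounds on $H$ are elementary, and \eqref{qexact} is a direct calculation. It gives \eqref{qbounds}, since $\Pr[Z_k=k-1-i]\geq ck^{-1/2}$ for $0\leq i<\sqrt k$. The upper bound in \eqref{qderiv} follows from \eqref{qbounds}. For the rest, use $q/\Pr[Z_m=k-1]=\sum_{i\geq0}(k-1)\cdots(k-i)m^{-i}$.
\end{proof}

\begin{lemm}[Uniform fluctuations]\label{lemVC}
Let $\eta$ be a Poisson process in $\R^d$ with finite mean total count $\nu$. Let $\Xi$ be the supremum of $|\eta(B)-\E\eta(B)|$ over closed balls $B$. Then $\E e^{\lambda\Xi}\leq Ce^{C\lambda^2\nu}$ for $0\leq\lambda\leq4$, where $C$ depends only on $d$.
\end{lemm}

\begin{proof}
Given that $\eta$ has $n$ points, $\Xi\leq|n-\nu|+\Xi'$, where $\Xi'$ is the corresponding supremum for $n$ i.i.d.\ points. Balls form a Vapnik--Chervonenkis class, so $\Pr[\Xi'>u\sqrt n\mid n]\leq Ce^{-u^2}$ by \cite[Theorem 2.14.9]{VW}. Hence $\E[e^{2\lambda\Xi'}\mid n]\leq Ce^{C\lambda^2n}$. Now use the Cauchy--Schwarz inequality and the Poisson generating function.
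\end{proof}

\begin{lemm}[{\cite[Theorem 1]{AGG}}]\label{lemAGG}
Let $(I_y)$ be a finite family of indicators. Suppose each index $y$ has a set of neighbours $y'\sim y$, including $y$, such that $I_y$ is independent of $(I_{y'})_{y'\not\sim y}$. Put
\[
S:=\sum_y\E I_y,\qquad \Sigma_1:=\sum_y\sum_{y'\sim y}\E I_y\,\E I_{y'},\qquad \Sigma_2:=\sum_y\sum_{y'\sim y,\,y'\neq y}\E[I_yI_{y'}].
\]
Then $|\Pr[\sum_yI_y=0]-e^{-S}|\leq(\Sigma_1+\Sigma_2)/\max(1,S)$.
\end{lemm}

\section{Proof of Theorem \ref{thmain}}

\subsection{Cones and constants}

All the cones $K_x$ belong to a family $\cK$ of cones $TK_0$, where $K_0$ ranges over a finite set and $T$ over a compact set of invertible matrices. Continuity in $K$ will mean continuity in $T$.

By the divergence theorem, $\bb_K=\sum_F|F\cap B(o,1)|\,\nu_F$, summed over the facets $F$ of $K$, where $\nu_F$ is the inward unit normal. Hence, uniformly over $\cK$,
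\begin{equation}\label{bK}
\bb_K\perp\lin K,\qquad \ip{\bb_K}z\geq c\dist(z,\lin K)\quad(z\in K).
\end{equation}
For $u$ uniform on $\bS$, the component of $u$ in $\lin K$ is independent of the direction of the other component, and that direction decides whether $u\in K$. So
\begin{equation}\label{iso}
\int_{\bS\cap K}\ip uz_+\,du=\theta_{d-1}\theta_d^{-1}\rho_K|z|\qquad(z\in\lin K).
\end{equation}

\begin{lemm}\label{lemconst}
Fix $p_0<1$. For $K\in\cK$ with $j:=\dim\lin K\geq1$, and $p\in[0,p_0]$, the limit \eqref{hdef} exists, is positive, and is continuous in $(K,p)$. As $M\to\infty$,
\[
\Theta_{K,p}(P+K'_M)/|P|\to h_K(p),\qquad \Theta^*(P)/|P|\to\cH_j,
\]
uniformly over such $K,p$ and over compact convex $P\subset\lin K$ with inradius at least $M/2$ and diameter at most $dM$.
\end{lemm}

\begin{proof}
Write $\Theta=\Theta_{K,p}$. Let $g$ be independent of the half-spaces, with $\Pr[g\geq i]=p^i$ for $i\geq0$, and let $E(G):=\{\min_G\xi\leq g\}$. Then $\Theta(G)=\Pr[E(G)]/\Pr[E(\{o\})]$, so Bonferroni's inequalities apply to $\Theta$. The shift $s\mapsto s+\ip uz$ shows that $\Theta(G+z)=e^{-(1-p)\ip{\bb_K}z}\Theta(G)$. In particular $\Theta$ is invariant under translations in $\lin K$.

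Let $G_1,G_2\subset K$ be possibly equal sets of diameter at most $\sqrt d$, and take $z_i\in G_i$. Let $\xi_i$ count the half-spaces containing $G_i$, and let $\nu$ be the mean number containing exactly one of $G_1,G_2$. Then
\[
\Pr[E(G_1)\cap E(G_2)]\leq\E p^{(\xi_1+\xi_2)/2}=\exp\Big(-\frac{1-p}2\,\E[\xi_1+\xi_2]-\frac{(1-\sqrt p)^2}2\,\nu\Big).
\]
Here $\E\xi_i\geq\E\xi(o)+\ip{\bb_K}{z_i}-C$ and $\nu\geq c|z_1-z_2|-C$. By \eqref{bK},
\begin{equation}\label{limpair}
\frac{\Pr[E(G_1)\cap E(G_2)]}{\Pr[E(\{o\})]}\leq Ce^{-c(\dist(z_1,\lin K)+\dist(z_2,\lin K)+|z_1-z_2|)}.
\end{equation}

For $1\leq s\leq M$, tile $\lin K$ by cubes of side $s$. Those inside $P$ fill all but a fraction $O(s/M)$ of it. Apply Bonferroni's inequalities, and bound the errors by summing \eqref{limpair} over unit cubes. This gives
\[
\Theta(P+K'_M)/|P|=s^{-j}\Theta([0,s]^j+K'_s)+O(1/s+s/M).
\]
Letting $M\to\infty$ and then $s\to\infty$ proves existence of the limit and uniform convergence. Next, $\Theta(\{z\})=1$ for $z\in\lin K$. Bonferroni's inequality and \eqref{limpair}, applied to a lattice with large spacing $s$, therefore give $h_K(p)\geq s^{-j}/2$.

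For continuity it now suffices to consider $\Theta_{K,p}([0,s]^j+K'_s)$ with $s$ fixed. The intensity is continuous in $K$ in total variation, and the set is continuous in the Hausdorff metric. So continuity follows from this observation.
\begin{quote}
$(*)$ Suppose $G$ is moved by at most $\eta$ in the Hausdorff metric, and each inequality $\ip uz\geq s$ is perturbed by at most $\eta$. Then the new minimum count lies between the two values of $\min_G\xi$ obtained by shifting every $s$ by $\pm2\eta$. Such a shift changes the law of the Poisson process by $O(\eta)$ in total variation.
\end{quote}

Finally, $\Theta^*$ is monotone, subadditive and translation invariant. Covering by cubes of large fixed side gives $\Theta^*(P)\leq\cH_j|P|+o(M^j)$. The same bound holds for $Q\setminus P$, where $Q\supset P$ is a cube of side $dM$. Since $\Theta^*(Q)\leq\Theta^*(P)+\Theta^*(Q\setminus P)$, the matching lower bound follows.
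\end{proof}

\subsection{Geometry of the mean count}

From now on $t\to\infty$ along a sequence, $k$ and $r$ depend on $t$, and $k$ satisfies the hypotheses of Theorem \ref{thmain} with $t$ in place of $n$. Let $L$ be $\log t$, or any quantity asymptotic to it, and put
\[
\delta:=\sqrt{L/(k+L)},\qquad \Delta:=L/\delta=\delta(k+L),\qquad \ell:=r/L .
\]
In this subsection we assume
\begin{equation}\label{W1}
tr^d\asymp k+L .
\end{equation}
Then $r\leq t^{-c}$, $tr^{d-1}\ell\asymp\delta^{-2}$ and $c\leq\delta\sqrt k\leq\sqrt L$. If $\beta=\infty$, our hypothesis on $k$ gives
\begin{equation}\label{ksmall}
\sqrt k\,r^\alpha\leq t^{-c}.
\end{equation}

In a chart, $K+K\subset K$. So each $x\in A$ is the apex of a circular cone in $A$ of fixed aperture and height. Thus $\mu(B(x,s))\asymp s^d$ for small $s$, and $m\asymp k+L$ on $A$. Moreover,
\begin{equation}\label{symdiff}
t\mu(B(x,r)\triangle B(x',r))\geq c\,\delta^{-2}|x-x'|/\ell\qquad(x,x'\in A,\ |x-x'|\leq4r).
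\end{equation}
Indeed, if $|x-x'|/r$ is small, the ray from $x$ in direction $u$ leaves $B(x',r)$ at distance $r+\ip u{x'-x}+O(|x-x'|^2/r)$. Integrating over the directions of the cone gives \eqref{symdiff}. For the other values of $|x-x'|/r$ it follows by compactness, since distinct spheres do not share a cap.

Call $y\in A_j$ \emph{regular} if $\dist(y,A_{<j})\geq rL^{d-j+1}/4$. For $x\in A$, let $j(x)$ be the least $j$ with $\dist(x,A_{<j+1})\leq rL^{d-j}$. Let $y(x)$ be a nearest point to $x$ in $A_{<j(x)+1}$. By minimality, $y(x)$ is a regular point of $A_{j(x)}$. In fact its distance from $A_{<j(x)}$ is at least $(1-1/L)rL^{d-j(x)+1}$.

Let $y\in A_j$ be regular, and let $\Psi$ be a chart around $y$, with cone $K$. Then $\Psi(y)$ is in the relative interior of a $j$-dimensional face $F$ of $K$. By Hoffman's error bound for polyhedra \cite{Hof}, the distance from $\Psi(y)$ to any facet not containing $F$ is at least $c\dist(\Psi(y),\partial F)$. So, on $B(y,crL^{d-j+1})$, the map
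\[
\Phi_y(x):=\Psi'(y)^{-1}(\Psi(x)-\Psi(y))
\]
carries $A$ to $K_y$ and $A_j$ to $\lin K_y$. Also $\Phi_y'(x)=I+O(\omega(|x-y|))$. Changing variables, we get
\begin{align}
m(y)&=tr^d\big(f(y)\rho(y)+O(\omega(r))\big),\label{mreg}\\
m(x)&=tr^d\big(f(y)\,|K_y\cap B(\Phi_y(x)/r,1)|+o(1)\big)\qquad(|x-y|\leq rL^{d-j}).\label{mvol}
\end{align}

The function $m$ is Lipschitz on $\R^d$, and almost everywhere
\[
\nabla m(x)=tr^{d-1}\int_\bS u\,(f\1_A)(x+ru)\,du .
\]
For $x\in B(y,r)$, the set $\{u:x+ru\in A\}$ differs from $\bS\cap K_y$ only within distance $C(\dist(x-y,\lin K_y)/r+\omega(2r))$ of the facet hyperplanes of $K_y$. So for almost all such $x$,
\begin{equation}\label{grad}
|\nabla m(x)-tr^{d-1}f(y)\bb_{K_y}|\leq Ctr^{d-1}\big(\dist(x-y,\lin K_y)/r+\omega(2r)\big).
\end{equation}
By continuity of $m$, this bound may be integrated along any segment in $B(y,r)$.

\begin{lemm}[Growth away from a stratum]\label{lemgrow}
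Let $y\in A_j$ be regular, with $j\geq0$. Suppose $x\in A$, $|x-y|\leq rL^{d-j}$, and $y$ is a nearest point of $A_j$ to $x$. Then
\[
m(x)\geq m(y)+c\,\delta^{-2}\min(|x-y|/\ell,\,L).
\]
\end{lemm}

\begin{proof}
Write $K=K_y$. We have $x-y\perp\lin K$ and $\Phi_y(x)=x-y+o(|x-y|)\in K$. So $\ip{\bb_K}{x-y}\geq c|x-y|$ by \eqref{bK}. If $\eta$ is a small constant and $|x-y|\leq\eta r$, the claim follows from \eqref{grad}.

Otherwise $z:=\Phi_y(x)/r$ lies in $K$ at distance at least $\eta/2$ from $\lin K$. The sets $K-sz$ increase with $s\geq0$, so $|K\cap B(sz,1)|$ is non-decreasing in $s$. By the first case, applied to the cone itself, it exceeds $\rho_K+c$ once $sz$ is at a small fixed distance from $\lin K$. Now use \eqref{mvol}.
\end{proof}

Let $m_*$ be the infimum of $m$ over the regular points of $A_1\cup\cdots\cup A_d$. The next lemma is the only place where the exponent $2\alpha/(d+2\alpha)$ enters.

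\begin{lemm}[Flatness along a stratum]\label{lemflat}
(a) For some $\eps>0$ there are $\lfloor t^\eps\rfloor$ points of $A$, more than $2r$ apart, at which $m\leq m_*+o(\Delta)$.

(b) Fix $C_0$ and $j\geq1$. Then $m(y')-m(y)=o(1/\delta)$, uniformly over regular $y\in A_j$ with $m(y)\leq m_*+C_0\Delta$ and over $y'\in A_j\cap B(y,C_0\ell)$.
\end{lemm}

\begin{proof}
First suppose that $\beta<\infty$ or $\alpha\leq1$. For small $\eps$ we have $\omega(rt^{2\eps})=o(\delta)$, either because $\delta\asymp1$ or by \eqref{ksmall}. In (b), $\dist(y'-y,\lin K_y)=O(\ell\omega(r))$. So \eqref{bK} and \eqref{grad} give $m(y')-m(y)=O(\delta^{-2}\omega(2r))$, as required.

For (a), take a regular $y\notin A_0$ with $m(y)\leq m_*+1$, and let $\Psi,F$ be as above. Take a fixed unit vector $\be$ in the relative interior of $F$, and set
\[
y_i:=\Psi^{-1}\big(\Psi(y)+irL^{d+1}\be\big),\qquad 1\leq i\leq t^\eps .
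\]
Since $F+F\subset F$, these points are regular. Their tangent cones are the images of a single cone under the maps $\Psi'(y_i)^{-1}$. Thus $f(y_i)\rho(y_i)=f(y)\rho(y)+o(\delta)$, and \eqref{mreg} gives (a).

Now suppose $\beta=\infty$ and $\alpha\in\{2,3\}$. Write $m(y)=tr^dv(y,r)$ for $y\in\partial A$. The function $v$ extends smoothly to $r=0$, with $v(y,0)=\theta_df(y)/2$. To see this, write $\partial A$ as the graph of $\phi_y$ over its tangent plane at $y$. The rescaled graph $z\mapsto\phi_y(rz)/r$ depends smoothly on $(y,r)$ up to $r=0$, and meets $\bS$ transversally. It follows that the second derivatives of $m$ along $\partial A$ are $O(b)$, where $b:=kr^{\alpha-2}$. The same is clearly true on $A_d^{(r)}$.

Regular interior points within a small fixed distance of $\partial A$ have $m\geq3m_*/2$, and $\Delta=o(k)$. So any regular $y$ with $m(y)\leq m_*+C_0\Delta$ is the centre of a ball of fixed radius in its stratum that consists of regular points. On that ball $m\geq m_*$. By Taylor's theorem, the gradient of $m$ along the stratum at $y$ is therefore $O(\sqrt{b\Delta}+\Delta)$. Hence
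\[
\delta|m(y')-m(y)|\leq C\delta\big(\ell\sqrt{b\Delta}+\ell\Delta+b\ell^2\big)\leq C\big((\sqrt k\,r^\alpha)^{1/2}+r+\sqrt k\,r^\alpha\big),
\]
which tends to zero by \eqref{ksmall}. This is (b). At a point where $m=m_*$ the gradient vanishes. Within distance $rt^{2\eps}$ of it in the stratum, $m-m_*\leq Ckr^\alpha t^{4\eps}$, which is $o(\Delta)$ for small $\eps$. This gives (a).
\end{proof}

\subsection{Critical radii}

We call $r$ \emph{critical} if \eqref{W1} holds and, for some constants $c_0,C>0$ and all large $t$,
\begin{equation}\label{W2}
m_*\geq k+c_0\Delta,\qquad m(v)\geq k-C\sqrt{k+L}\quad(v\in A_0).
\end{equation}

\begin{lemm}\label{lemwindow}
(a) There is a constant $C$ such that $\Pr[V=\varnothing]\to1$ if $tr^d\geq C(k+L)$.

(b) If $tr^d=O(k+L)$ and $\liminf\Pr[V=\varnothing]>0$, then $r$ is critical.
\end{lemm}

\begin{proof}
For (a) we may assume equality. Cover $A$ by $O(t)$ balls of radius $r/2$ centred in $A$, and apply \eqref{qbounds} to each.

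For (b) we argue along subsequences. Suppose $tr^d=o(k+L)$. If $k>L$, a given location is vacant with probability tending to $1$. If $k\leq L$, there are $t^{1/2}$ disjoint balls of radius $r$ centred in $A$, each empty with probability $t^{-o(1)}$. In both cases $\Pr[V=\varnothing]\to0$. So \eqref{W1} holds.

Suppose $m_*\leq k+o(\Delta)$. Since $m_*\asymp k+L$, we have $k\geq cL$. By \eqref{qbounds}, each of the points in Lemma \ref{lemflat}(a) is vacant with probability $t^{-o(1)}$. These events are independent, so again $\Pr[V=\varnothing]\to0$. The bound on $m(v)$ follows from Chebyshev's inequality for $N(v)$.
\end{proof}

Until the end of Section \ref{secpoi} we assume that $r$ is critical. Reducing $c_0$ if necessary, Lemma \ref{lemgrow} gives
\begin{equation}\label{above}
m(x)\geq k+c_0\Delta\quad\text{if }j(x)\geq1\text{ or }\dist(x,A_0)>r .
\end{equation}
Wherever $m\geq k+c_0\Delta$ we have $q\leq t^{-c}$, by \eqref{qbounds}.

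A \emph{piece} is a non-empty subset of $A$ of diameter at most $\sqrt d\,\ell$. To \emph{cut a set into pieces} is to intersect it with the cubes of a grid of side $\ell$. For a piece $Q$, let $q(Q):=\sup_Qq$. We can fix $C_1$ so large that
\begin{equation}\label{high}
\Pr[Q\text{ is hit}]\leq t^{-2d}\quad\text{for every piece $Q$ with }\inf_Qm\geq k+C_1\Delta .
\end{equation}
Indeed, split $Q$ into $O(t^d)$ sets of diameter at most $r/t$. For each set, the sample count in the intersection of the $r$-balls centred in that set has mean at least $k+C_1\Delta-1$. Now apply \eqref{qbounds}, noting that $\Delta^2/(k+L)=L$.

Call $x\in A$ \emph{high} if $m(x)>k+C_1\Delta$. By \eqref{high}, the set of high points is hit with probability $o(1)$. Also $w=O(t^d)$ on each $A_j^{(r)}$, by \eqref{above} and Lemma \ref{lemconst}. So high points contribute $o(1)$ to the integrals in \eqref{Lamdef}. At the other points of $A_j^{(r)}$ we have $1-k/m\asymp\delta$ and $w\asymp\ell^{-j}$.

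\subsection{Local estimates}

\begin{lemm}[Two pieces]\label{lempair}
Let $Q,Q'$ be possibly equal pieces on which $m\geq k+c_0\Delta$, with $\dist(Q,Q')\leq3r$. Then
\[
\Pr[Q\text{ and }Q'\text{ are hit}]\leq Ce^{-c\dist(Q,Q')/\ell}\,(q(Q)+q(Q'))+t^{-2d}.
\]
\end{lemm}

\begin{proof}
We may take the pieces to be closed. Let $x,x'$ minimise $m$ on $Q,Q'$, with $m(x)\leq m(x')$, and put $s:=|x-x'|/\ell$. By \eqref{high} we may assume that $m(x')\leq k+C_1\Delta$. Put $p:=k/m(x)$, so that $1-p\asymp\delta$. Define
\[
T:=\tfrac12\big(N(x)+N(x')\big),\quad \zeta:=\tfrac12\max_{z\in Q}(N(x)-N(z))+\tfrac12\max_{z\in Q'}(N(x')-N(z)).
\]
If both pieces are hit, then $T\leq k-1+\zeta$. The variable $\zeta$ depends only on the sample points in the set $\Gamma$ of locations within $\sqrt d\,\ell$ of $\partial B(x,r)\cup\partial B(x',r)$. We have $t\mu(\Gamma)\leq C\delta^{-2}$.

Let $\tE$ be expectation under the law with density $p^T/\E p^T$. Under this law the sample is Poisson with intensity $p^gt\mu$, where $g:=(\1_{B(x,r)}+\1_{B(x',r)})/2$. The probability to be bounded is at most
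\begin{equation}\label{tilt}
p^{1-k}\,\E[p^T]\;\tE\big[p^{-\zeta}\,p^{k-1+\zeta-T}\1\{T\leq k-1+\zeta\}\big].
\end{equation}
By \eqref{symdiff},
\begin{align*}
\E p^T&=\exp\Big(-\frac{1-p}2\big(m(x)+m(x')\big)-\frac{(1-\sqrt p)^2}2\,t\mu(B(x,r)\triangle B(x',r))\Big)\\
&\leq e^{k-m(x)-cs}.
\end{align*}
So \eqref{qbounds} gives $p^{1-k}\E p^T\leq C\delta\sqrt k\,q(x)e^{-cs}$.

We claim that $\tE p^{-\zeta}\leq C$. If $p\leq1/2$ then $\delta\asymp1$, and $\zeta$ is at most the sum of $g$ over the sample points in $\Gamma$. Hence
\[
\tE p^{-\zeta}\leq\exp\int_\Gamma(p^{-g}-1)p^g\,t\,d\mu\leq C .
\]
If $p>1/2$, then $\log(1/p)\leq C\delta$. For $z\in Q$,
\[
\tE[N(x)-N(z)]\leq m(x)-m(z)+(1-p)t\mu(\Gamma)\leq C/\delta,
\]
and likewise for $Q'$. Thus $\zeta\leq C/\delta+2\Xi$, where $\Xi$ is the supremum of Lemma \ref{lemVC} for the tilted process on $\Gamma$. That lemma gives the claim.

If $s>L/2$, bound the factor after $p^{-\zeta}$ in \eqref{tilt} by $1$, and absorb $\delta\sqrt k\leq\sqrt L$ into $e^{-cs}$. If $s\leq L/2$, condition on the sample outside $B(x,r/3)$. This determines $\zeta$, and it determines $T$ up to the addition of a Poisson variable with mean at least $ck$. The point probabilities of that variable are $O(k^{-1/2})$. So the conditional mean of the same factor is at most $Ck^{-1/2}/(1-p)\leq C/(\delta\sqrt k)$. In either case the result follows.
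\end{proof}

\begin{lemm}[Vertices]\label{lemvertex}
For $v\in A_0$, the probability that $N(v)\geq k$ and $A\cap B(v,rL^d)$ is hit tends to zero.
\end{lemm}

\begin{proof}
Let $\eta:=L^{-1/4}$. Cut $A\cap B(v,rL^d)\setminus B(v,\eta r)$ into $L^{O(1)}$ pieces. By Lemma \ref{lemgrow} and \eqref{W2}, the count in the intersection of the $r$-balls centred in any one piece has mean at least
\[
m(v)+c\eta(k+L)-C\delta^{-2}\geq k+c\eta(k+L)/2 .
\]
By \eqref{qbounds}, the piece is hit with probability at most $e^{-c\sqrt L}$. So this region is hit with probability $o(1)$.

For $x\in A\cap B(v,\eta r)$ we have $m(x)\geq m(v)$, and $N(x)-N(v)$ depends only on a shell with mean count $O(\eta(k+L))$. By Lemma \ref{lemVC}, the maximum of $N(v)-N(x)$ over such $x$ is $o(\sqrt{k+L})$ in probability. The point probabilities of $N(v)$ are $O(1/\sqrt{k+L})$, and the result follows.
\end{proof}

We now define the cells. Fix a large $M$. Constants $c,C$ will not depend on $M$ unless we say so, but $o(1)$ terms may. For $j\geq1$ let $\cN_j$ be a maximal $M\ell$-separated subset of $A_j$. For $y\in\cN_j$ put
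\[
D_y:=\{x\in A:\ \dist(x,A_j)\leq M\ell,\text{ and $y$ is a nearest point of $\cN_j$ to }x\}.
\]
Then $D_y\subset B(y,2M\ell)$. Let $\cN$ be the set of those $y\in\cN_j$, $1\leq j\leq d$, for which
\[
\dist(y,A_{<j})\geq rL^{d-j+1}/2,\qquad m(y)\leq k+(C_1+1)\Delta .
\]
The \emph{cells} are the sets $D_y$ with $y\in\cN$. Cells of different strata are more than $2r$ apart, and all cells are more than $2r$ from $A_0$.

Let $y\in\cN\cap A_j$. All points $y'\in A_j\cap B(y,3M\ell)$ are regular. By Lemma \ref{lemflat}(b) and \eqref{qderiv}, they satisfy $q(y')\sim q(y)$. Suppose such a $y'$ is a nearest point of $A_j$ to $x\in A$, and $|x-y'|\leq rL^{d-j}$. Then $m(x)\geq m_*$, and Lemma \ref{lemgrow} and \eqref{qderiv} give
\begin{equation}\label{decay}
q(x)\leq2q(y)\exp\big(-c\min(|x-y'|/\ell,\,L)\big).
\end{equation}

We also need the shape of the cells. Take any sequence of points $y=y_t\in\cN\cap A_j$. Using $\Phi_y$, and passing to a subsequence, we may assume that $K_y\to K\in\cK$. We may also assume that the boundedly many nearby points of $(\cN_j-y)/\ell$ converge to points of $\lin K$. Then
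\begin{equation}\label{shape}
(D_y-y)/\ell\to P+K'_M,\qquad \ell^{-j}\sigma_j(D_y\cap A_j)\to|P|,
\end{equation}
the first in the Hausdorff metric. Here $P$ is the limiting Voronoi cell of $o$ in $\lin K$. It is a convex polytope lying between the balls of radii $M/2$ and $M$ about $o$ in $\lin K$.

\begin{lemm}[One cell]\label{lemcell}
There are numbers $\eps_M$, tending to $0$ as $M\to\infty$, such that for all large $t$ and all $y\in\cN\cap A_j$,
\[
\Big|\frac{\Pr[D_y\text{ is hit}]}{\int_{D_y\cap A_j}wq\,d\sigma_j}-1\Big|\leq\eps_M .
\]
The numerator and the denominator are both $\asymp M^jq(y)$.
\end{lemm}

\begin{proof}
It is enough to consider sequences satisfying \eqref{shape}. Put $p_t:=k/m(y)$. Define a length $a\asymp\ell$ by
\[
a^{-1}:=\begin{cases}tf(y)r^{d-1}&\text{if }\beta<\infty,\\ \theta_{d-1}\theta_d^{-1}\rho(y)\,tf(y)r^{d-1}(1-p_t)^2&\text{if }\beta=\infty.\end{cases}
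\]
We may assume that $\ell/a\to\kappa\asymp1$ and $p_t\to p$. Here $p\leq1-c$ if $\beta<\infty$, and $p=1$ otherwise. By Lemmas \ref{lemconst} and \ref{lemflat}(b), the denominator is asymptotic to $h_K(p)|\kappa P|q(y)$ or to $\cH_j|\kappa P|q(y)$, respectively. So by Lemma \ref{lemconst} it suffices to show that
\begin{equation}\label{local}
\frac{\Pr[D_y\text{ is hit}]}{q(y)}\to\begin{cases}\Theta_{K,p}(\kappa P+K'_{\kappa M})&\text{if }\beta<\infty,\\ \Theta^*(\kappa P)&\text{if }\beta=\infty.\end{cases}
\end{equation}
In the rest of this proof, constants may depend on $M$. Let $a_0:=4\kappa M$. Let $\Gamma$ be the shell of locations within $a_0a$ of $\partial B(y,r)$, and let $N^-$ be the sample count in $B(y,r)\setminus\Gamma$.

\emph{The case $\beta<\infty$.} Write the sample points in $\Gamma$ as $y+(r+as)u$ with $u\in\bS$. The intensity of the pairs $(u,s)$ converges in total variation to $du\,ds$ on $(\bS\cap K)\times[-a_0,a_0]$. Such a point lies in $B(y+az,r)$ if and only if $s\leq\ip uz+O(1/L)$, uniformly for bounded $z$. So for $y+az\in D_y$ we have $N(y+az)=N^-+\xi_t(z)$, with $\xi_t$ independent of $N^-$. By $(*)$, the minimum of $\xi_t$ over $(D_y-y)/a$ converges in law to the minimum of $\xi$ over $\kappa P+K'_{\kappa M}$. Likewise $\xi_t(o)$ converges in law to $\xi(o)$.

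Let $F^-$ be the distribution function of $N^-$, whose mean is $m(y)-O(1)$. Then
\[
\Pr[D_y\text{ is hit}]=\E F^-(k-1-\min\xi_t),\qquad q(y)=\E F^-(k-1-\xi_t(o)).
\]
For fixed $i\geq0$, the ratio $F^-(k-1-i)/F^-(k-1)$ is at most $1$, and it tends to $p^i$ by the last assertion of Lemma \ref{lemtail}. This gives \eqref{local}.

\emph{The case $\beta=\infty$.} Put $\lambda:=\log(1/p_t)$, so that $\lambda\sim1-p_t\asymp\delta\to0$. Let $\tE$ refer to the law under which the intensity in $B(y,r)$ is multiplied by $p_t$. Let $\zeta:=\max_{x\in D_y}(N(y)-N(x))\geq0$. As in \eqref{tilt}, but now with equality,
\begin{equation}\label{tilt2}
\Pr[D_y\text{ is hit}]=p_te^{-m(y)H(p_t)}\,\tE[e^{\lambda\zeta}\chi].
\end{equation}
Here $\chi$ is the conditional mean of $p_t^{k-1+\zeta-N(y)}\1\{N(y)\leq k-1+\zeta\}$ given the sample in $\Gamma$. For $x=y+az$ we have
\begin{equation}\label{decomp}
\lambda(N(y)-N(x))=G_t(z)-\lambda(1-p_t)\,t\mu(B(y,r)\setminus B(x,r))-\lambda(m(x)-m(y)),
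\end{equation}
where $G_t$ is centred under $\tE$. We treat the three terms in turn.

The field $G_t$ is a compensated Poisson integral with jumps of size at most $\lambda\to0$. The variance of $G_t(z)-G_t(z')$ tends to
\[
\frac{\theta_d}{\theta_{d-1}\rho_K}\int_{\bS\cap K}|\ip u{z-z'}|\,du,
\]
which equals $2|z-z'|$ on $\lin K$ by \eqref{iso}. So the finite-dimensional laws of $G_t$ have Gaussian limits. Next, the oscillation of $G_t$ on a set of diameter $\eta$ depends only on a shell with mean count $O(\eta\delta^{-2})$. By Lemma \ref{lemVC} with parameter $\lambda/\sqrt\eta$, it exceeds $\eps$ with probability at most $Ce^{-c\eps/\sqrt\eta}$ for large $t$. A union bound over $O(\eta^{-d})$ such sets gives asymptotic equicontinuity. Hence $G_t$ converges weakly, in the uniform norm on $B(o,3\kappa M)$, to a continuous Gaussian field. On $\lin K$ this field is $\sqrt2\,W$.

The second term subtracted in \eqref{decomp} involves $m(x)-m(y)$, and the first involves only the difference of the balls. The first is non-negative and converges uniformly to a continuous function of $z$, which equals $|z|$ on $\lin K$ by \eqref{iso}. By Lemmas \ref{lemgrow} and \ref{lemflat}(b), the second is $o(1)$ on $D_y\cap A_j$, and on all of $D_y$ it is at least $c\,\delta^{-1}\dist(x,A_j)/\ell-o(1)$. Since $\delta\to0$, only the stratum contributes to the maximum in the limit. Thus
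\[
\lambda\zeta\to\max_{z\in\kappa P}\big(\sqrt2\,W(z)-|z|\big)\quad\text{in law}.
\]
Moreover $\tE e^{2\lambda\zeta}\leq C$, by \eqref{decomp} and Lemma \ref{lemVC}.

It remains to evaluate $\chi$. Both $\zeta$ and the centred count in $B(y,r)\cap\Gamma$ are $O(1/\delta)=o(\sqrt k)$ in probability. Also $\tE N(y)=k$, the count $N^-$ is Poisson with mean asymptotic to $k$, and $1/(1-p_t)=o(\sqrt k)$. By the local central limit theorem for $N^-$, the variable $(1-p_t)\sqrt{2\pi k}\,\chi$ is bounded and tends to $1$ in probability. In the same way \eqref{qexact} gives
\begin{equation}\label{qgauss}
q(y)\sim\frac{p_te^{-m(y)H(p_t)}}{(1-p_t)\sqrt{2\pi k}} .
\end{equation}
Now \eqref{local} follows from \eqref{tilt2} and uniform integrability.
\end{proof}

\subsection{Poisson approximation}\label{secpoi}

\begin{prop}\label{proppoi}
If $r$ is critical, then $\Pr[V=\varnothing]=e^{-\Lambda_t(r)}+o(1)$. The non-regular points contribute $o(\Lambda_t(r)+1)$ to the integrals in \eqref{Lamdef}.
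\end{prop}

\begin{proof}
For $y\in\cN$ let $I_y$ be the indicator that $D_y$ is hit, and let $S:=\sum_y\E I_y$. By Lemma \ref{lemcell}, $\sum_{y\in\cN}q(y)\leq CS$.

\emph{Step 1: the cells.} Apply Lemma \ref{lemAGG}, with two cells being neighbours if they are within distance $2r$. Each cell has $L^{O(1)}$ neighbours, and $\E I_y\leq CM^dt^{-c}$. So $\Sigma_1=o(S)$.

To bound $\Sigma_2$, cut the cells into pieces and use Lemma \ref{lempair}. There are at most $tL^{O(1)}$ pairs of pieces to consider, so the terms $t^{-2d}$ sum to $o(1)$. Each grid cube meets at most $C$ cells. Summing over one piece of each pair, and using symmetry, we get
\[
\Sigma_2\leq o(1)+C\sum_{y\in\cN}\ \sum_{Q\subset D_y}q(Q)\,e^{-c\,s(Q)},
\]
where $\ell s(Q)$ is the distance from $Q$ to the other cells of the same stratum. Let $y\in A_j$. By \eqref{decay}, $q(Q)\leq2q(y)e^{-c\dist(Q,A_j)/\ell}$. By \eqref{shape}, for large $t$ and each $i\geq1$, at most $CM^{j-1}i^d$ pieces of $D_y$ satisfy $s(Q)+\dist(Q,A_j)/\ell\leq i$. So the inner sum is at most $CM^{j-1}q(y)\leq C\E I_y/M$. Therefore
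\begin{equation}\label{step1}
|\Pr[\text{no cell is hit}]-e^{-S}|\leq C/M+o(1).
\end{equation}

\emph{Step 2: outside the cells.} Let $x$ be a point that is not high and has $j:=j(x)\geq1$. Then $y(x)$ is not high either, by Lemma \ref{lemgrow}. By Lemma \ref{lemflat}(b), every point of $\cN_j$ within $3M\ell$ of $y(x)$ belongs to $\cN$. It follows that:
\begin{itemize}
\item if $|x-y(x)|\leq M\ell$, then $x$ lies in a cell of the stratum $A_j$;
\item in any case \eqref{decay} holds, with $y'=y(x)$ and some $y\in\cN$ within $M\ell$ of $y'$.
\end{itemize}
Let $E$ be the set of such points $x$ that lie in no cell. Cut $E$ into pieces. By \eqref{above} and Lemma \ref{lempair} with $Q=Q'$,
\begin{equation}\label{step2}
\begin{split}
\Pr[E\text{ is hit}]&\leq o(1)+C\sum_{y\in\cN}q(y)\sum_{M\leq i\leq2L^{d+1}}i^de^{-c\min(i,L)}\\
&\leq o(1)+(Ce^{-cM}+o(1))S .
\end{split}
\end{equation}

\emph{Step 3: comparison with the integrals.} Let $\Lambda^+$ be the sum of the integrals in \eqref{Lamdef}. The sets $D_y\cap A_j$, $y\in\cN\cap A_j$, consist of regular points and overlap only in $\sigma_j$-null sets.

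Consider $x\in A_j^{(r)}$ that is not high and lies in none of these sets. By Step 2, $j(x)<j$, and so $|x-y(x)|>r$. If $j(x)\geq1$, then \eqref{decay} gives $q(x)\leq2q(y)e^{-cL}$ for some $y\in\cN$ within $2rL^d$ of $x$. If $j(x)=0$, then $x$ is within $rL^d$ of a vertex, and $q(x)\leq e^{-cL}$ by Lemma \ref{lemgrow}, \eqref{W2} and \eqref{qbounds}. Also $w(x)\leq C\ell^{-j}$, and the part of $A_j$ in a ball of radius $2rL^d$ has measure $\ell^jL^{O(1)}$. So all such $x$ contribute at most $L^{O(1)}e^{-cL}(S+1)$ to $\Lambda^+$. High points contribute $o(1)$.

With Lemma \ref{lemcell}, this proves the second assertion of the proposition, and shows that
\begin{equation}\label{step3}
|\Lambda^+-S|\leq(C\eps_M+o(1))S+o(1).
\end{equation}

\emph{Step 4.} The events $\{N(v)\geq k\}$, $v\in A_0$, are independent of each other and of $(I_y)$. Every point of $A$ is high, or lies in a cell, or in $E$, or within $rL^d$ of a vertex. By Lemma \ref{lemvertex},
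\begin{multline*}
0\leq\Pr[\text{no cell is hit}]\prod_{v\in A_0}(1-q(v))-\Pr[V=\varnothing]\\
\leq o(1)+\min\big(\Pr[\text{no cell is hit}],\,\Pr[E\text{ is hit}]\big).
\end{multline*}
Both $\min(e^{-S},\eps S)$ and $|e^{-S}-e^{-(1\pm\eps)S}|$ tend to $0$ as $\eps\to0$, uniformly in $S\geq0$. So the result follows from \eqref{step1}--\eqref{step3}, on letting $t\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{De-Poissonization and conclusion}

Put $t^\pm:=n\pm n^{1/2}\log n$. Use the same $k$, $r$ and $L=\log n$ for the three intensities $n,t^+,t^-$. With probability tending to $1$,
\begin{equation}\label{sandwich}
R'_{t^+,k}\leq R_{n,k}\leq R'_{t^-,k}.
\end{equation}
Under \eqref{W1}, passing from $n$ to $t^\pm$ changes $m$ by $O((k+L)Ln^{-1/2})$. This is $o(1/\delta)$, because $k\leq n^{1-c}$. So $r$ is critical for all three intensities if it is critical for one.

Suppose it is. Then each $q(v)$ changes by $o(1)$. At the points of $A_j^{(r)}$ that are not high, $wq$ changes by a factor $1+o(1)$, by \eqref{above}, \eqref{qderiv} and Lemma \ref{lemconst}. High points remain negligible. Hence $e^{-\Lambda_{t^\pm}(r)}=e^{-\Lambda_n(r)}+o(1)$. By Proposition \ref{proppoi} and \eqref{sandwich},
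\begin{equation}\label{final}
\Pr[R\leq r]=e^{-\Lambda_n(r)}+o(1)\quad\text{for critical }r,
\end{equation}
where $R$ is either $R_{n,k}$ or $R'_{n,k}$.

If $\Pr[R\leq r]$ is bounded away from $0$ and $1$, then $r$ is critical. This follows from Lemma \ref{lemwindow}, with part (a) applied at $t^-$ and part (b) at $t^+$. So the second assertion of Theorem \ref{thmain} holds.

For the first assertion, we check that $R_{n,k}$ has no atoms when $n\geq k$. It is a positive Lipschitz function of $(X_1,\ldots,X_n)\in(\R^d)^n$. Let $x\in A$ be a location furthest from its $k$th nearest sample point. Dilating the sample about $x$ by a factor $1+h$ multiplies $R_{n,k}$ by at least $1+h$. So its gradient is non-zero wherever it exists. The gradient of a Lipschitz function vanishes almost everywhere on each level set, so the level sets are null. It follows also that $R'_{n,k}$ has no atom except one at $\infty$, whose mass tends to zero.

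Let $r_n(\cdot)$ be the quantile function of $R$. For $u\in(0,1)$ and large $n$ we have $\Pr[R\leq r_n(u)]=u$, and hence $\Lambda_n(r_n(u))\to-\log u$. Since $R$ has the law of $r_n(U)$ with $U$ uniform on $(0,1)$, the theorem follows. \qed

\section{Proof of the remaining results}

\subsection{Proof of results from Section \ref{secweak}}

\begin{proof}[Proof of Theorem \ref{thgumbel}]
The median $r=r_n$ is critical, and $\Lambda_n(r)\to\log2$. Pass to a subsequence along which $nr^d/\log n\to\tau'\in(0,\infty)$. By \eqref{W2} and \eqref{mreg}, $\tau'a_j>\beta$ for $j\geq1$. Let $I(s):=sH(\beta/s)$, which is strictly increasing for $s>\beta$. By \eqref{mreg} and \eqref{qbounds}, uniformly over regular $y\in A_j$,
\[
w(y)q(y)=n^{j/d-I(\tau'f(y)\rho(y))+o(1)}.
\]
Non-regular points are negligible by Proposition \ref{proppoi}, and $f\rho$ is continuous on $A_j$. So the $j$th integral in \eqref{Lamdef} is $n^{j/d-I(\tau'a_j)+o(1)}+o(1)$.

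Since $\Lambda_n(r)$ is bounded, $\tau'\geq\tau>\tau_0$ (the last inequality being vacuous if $A_0=\varnothing$). So the vertex terms tend to $0$. Since $\Lambda_n(r)$ does not tend to $0$, we must have $\tau'=\tau$. Thus only the integrals with $j\in J$ matter, and in these only regular points with $f\rho=a_j+o(1)$. Let $c_{j,n}$ be these integrals, rescaled to have sum $\log2$.

Now replace $r^d$ by $r^d+x/n$. The new radius is still critical, so the same points matter. At a regular point $y$, the chart $\Phi_y$ shows that $m(y)$ increases by $xf(y)\rho(y)+o(1)$. By Lemma \ref{lemtail}, at the points that matter in $A_j$ the product $wq$ is multiplied by
\[
\exp\big(-(1-\beta/(\tau a_j))a_jx+o(1)\big).
\]
The result follows from \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thpoly}]
Define $r$ by
\[
nf_0r^d=\tau\big(\log(nf_0)+(d-1+d(k-1)/j_*)\log\log n+x\big).
\]
This $r$ is critical, and the vertex terms tend to $0$. Let $\varphi\in\mathcal F$ and $j=j_\varphi$. At regular points of $\varphi$, \eqref{mreg} gives $m=m_\varphi+o(1)$, where $m_\varphi:=nf_0\rho_\varphi r^d$. These points contribute
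\[
(1+o(1))\,h_\varphi|\varphi|\,(nf_0)^{j/d}(\tau\log n)^{j(1-1/d)}\,\frac{m_\varphi^{k-1}e^{-m_\varphi}}{(k-1)!}
\]
to $\Lambda_n(r)$. If $\rho_\varphi\tau>j/d$, this tends to zero. If $\rho_\varphi\tau=j/d$, it is asymptotic to
\[
\frac{h_\varphi|\varphi|}{(k-1)!}\,\tau^{j(1-1/d)}(j/d)^{k-1}e^{-jx/d}\,(\log n)^{(k-1)(1-j/j_*)}.
\]
Non-regular points are negligible by Proposition \ref{proppoi}. Now use \eqref{final}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propconst}]
We count holes by an extreme vertex, an idea also used in \cite{Janson,Pen}. Let $G\subset K$ be a convex polytope. Then $\Theta_{K,0}(G)$ is the probability that $G$ meets $\{\xi=0\}$, divided by $\Pr[\xi(o)=0]$.

On that event the closure of $G\cap\{\xi=0\}$ is a convex polytope. For almost every $\be$, almost surely, $\ip\be\cdot$ has a unique maximiser $z$ on it. If $z$ is in the relative interior of an $i$-dimensional face $F$ of $G$, then almost surely it lies on exactly $i$ of the hyperplanes $\{\ip u\cdot=s\}$, say with normals $u_1,\ldots,u_i$. Such a point is the maximiser if and only if no other half-space contains it and $\be\in\pos(u_1,\ldots,u_i)+N_F$.

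Apply the Mecke formula \cite{LP}, and change variables from $(s_1,\ldots,s_i)$ to $z\in F$. The Jacobian is $|\det_F(u_1,\ldots,u_i)|$, and $\Pr[\xi(z)=0]/\Pr[\xi(o)=0]=e^{-\ip{\bb_K}z}$. Hence $\Theta_{K,0}(G)$ equals
\[
\sum_F\frac1{i!}\int_Fe^{-\ip{\bb_K}z}\sigma_i(dz)\int_{(\bS\cap K)^i}|{\det}_F|\,\1\{\be\in\pos(u_1,\ldots,u_i)+N_F\}\,du_1\cdots du_i,
\]
where the sum is over the faces of $G$.

Take $G=[0,M]^j+\{z\in K':\ip{\bb_K}z\leq M\}$ with $M$ an integer. By \eqref{limpair}, $M^{-j}\Theta_{K,0}(G)\to h_K(0)$. By \eqref{bK}, the faces of $G$ that come from the boundary of the cube, or from the truncation, contribute $O(M^{j-1})$. The other faces give the first formula.

If $K$ is non-obtuse, then $\xi(z+v)\geq\xi(z)$ for all $v\in K'$. So we may instead take $G=[0,M]^j$. Only its top-dimensional face contributes in the limit. The projection $\nu$ onto $\lin K$ of surface measure on $\bS\cap K$ is symmetric. For almost all $u_1,\ldots,u_j\in\lin K$, exactly one choice of signs puts the projection of $\be$ in $\pos(\pm u_1,\ldots,\pm u_j)$. Thus
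\[
h_K(0)=2^{-j}\,\frac1{j!}\int|\det(u_1,\ldots,u_j)|\,d\nu^j .
\]
The expression following $2^{-j}$ is the volume of the zonoid with support function $\frac12\int|\ip u\cdot|\,\nu(du)$; see \cite{SW}. By \eqref{iso}, this zonoid is a ball of radius $\theta_{d-1}\rho_K/\theta_d$. This gives \eqref{nonobtuse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlarge}]
Choose $r$ so that $Y:=nf_0\theta_dr^d/2$ exceeds $k$ and
\[
YH(k/Y)=s_n+(d-\tfrac32)\log s_n+x .
\]
Put $p:=k/Y$. Then $s_n\asymp\log n$, $k(1-p)^2\sim2s_n$ and $r^{1-d}\sim e^{s_n}$. On $\partial A$ we have $m=Y+o(1/\delta)$, by \eqref{mreg} and \eqref{ksmall}. On $A_d^{(r)}$ we have $m=2Y$. So $r$ is critical and the interior is negligible. By \eqref{qgauss}, uniformly on $\partial A$,
\[
q\sim\frac{e^{-YH(p)}}{2\sqrt{\pi s_n}},\qquad w\sim\cH_{d-1}\Big(\frac{2\theta_{d-1}s_n}{\theta_dr}\Big)^{d-1}.
\]
By \eqref{final}, $\Pr[Y_n\leq Y]$ tends to the stated limit. Letting $x\to-\infty$ shows that $\Pr[Y_n\leq k]\to0$. Since $y\mapsto yH(k/y)$ is increasing for $y>k$, the result follows.
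\end{proof}

\subsection{Proof of results from Section \ref{secsharp}}

\begin{proof}[Proof of Proposition \ref{propsharp}]
Let $t=n$ and $r\asymp(k/n)^{1/d}$, so that now $\sqrt k\,r^\alpha\geq n^c$. Put $j:=d$ if $\alpha\neq3$, and $j:=d-1$ if $\alpha=3$. Let $x_*$ minimise $m$ on $A_j^{(r)}$. On the domain of the other integral in \eqref{Lamdef} we have $m\geq(1+c)m(x_*)$. We claim that
\begin{equation}\label{well}
m(x)\geq m(x_*)+ckr^\alpha\min(|x-x_*|/r,\,1)^2,\qquad x\in A_j^{(r)}.
\end{equation}
If $\alpha\neq3$, then $x_*=o$ and the claim follows by scaling from
\[
\int_{B(z,1)}|y|^\alpha dy-\int_{B(o,1)}|y|^\alpha dy=\int_{B(z,1)\triangle B(o,1)}\big||y|^\alpha-1\big|\,dy\geq c\min(|z|,1)^2 .
\]
If $\alpha=3$, the proof of Lemma \ref{lemflat} shows that $m(y)=nf_0r^d(\theta_d/2+rg(y,r))$ on $\partial A$, with $g$ smooth. Expanding $\phi_y$ to second order shows that $g(\cdot,0)$ is a negative multiple of the mean curvature. So for small $r$ we have $g(y,r)-g(x_*,r)\geq c|y-x_*|^2$, which gives \eqref{well}.

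Let $r_0$ be the radius at which $m(x_*)=k-\sqrt k\log n$. By Chebyshev's inequality for the count around $x_*$, and the argument for Lemma \ref{lemwindow}(a), we have $r_0<R_{n,k}\leq C(k/n)^{1/d}$ with probability tending to $1$.

For $r$ in this range, \eqref{well} and \eqref{qbounds} give $q\leq\exp(-n^c)$ on the domains of integration, except on $A_j\cap B(x_*,r/\log n)$. There, wherever $m>k$, we have $wq\leq Cr^{-j}u^je^{-u/2}\leq Cr^{-j}$, with $u:=(m-k)^2/m$. So $\Lambda_n(r)=O(1/\log n)$, uniformly over the range.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propnonconvex}]
For small $\eps>0$, let $A$ be the set of $x\in\R^4$ with
\[
(x_1,x_2)\in[-1,1]^2\setminus(0,1]^2,\qquad |x_3|\leq\eps\max(|x_1|,|x_2|),\qquad 0\leq x_4\leq1 .
\]
The edge $\varphi:=\{(0,0,0)\}\times[0,1]$ has $\rho_\varphi=O(\eps)$. Along every other face of positive dimension, the angular volume stays bounded below as $\eps\downarrow0$. So for small $\eps$ the right side of \eqref{slln} is $1/(4\rho_\varphi)$.

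Let $K$ be the tangent cone along $\varphi$, and define $\bb_K$ as before. This cone is obtained from a centrally symmetric cone by removing the quadrant $x_1,x_2>0$. Hence $\bb_K$ is a positive multiple of $(-1,-1,0,0)$. The vector $\be:=(1,0,0,0)$ lies in $K$, and for small $s>0$,
\[
\rho':=|K\cap B(s\be,1)|=\rho_\varphi+s\ip{\bb_K}\be+o(s)<\rho_\varphi .
\]
Fix such an $s$. For small $r$, the segment $\varphi+sr\be\subset A$ contains the centres of $c/r$ disjoint balls of radius $r$, each of $\mu$-measure $f_0\rho'r^4$.

By \cite[Lemma 6.2]{Pen}, if for all small $r$ there are $cr^{-b}$ disjoint balls of radius $r$ centred in $A$, each of $\mu$-measure at most $ar^d$, then $\liminf nR_{n,1}^d/\log n\geq b/(ad)$ almost surely. Therefore, almost surely,
\[
\liminf_{n\to\infty}\frac{nf_0R_{n,1}^4}{\log n}\geq\frac1{4\rho'}>\frac1{4\rho_\varphi}.\qedhere
\]
\end{proof}

\end{document}
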